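# A short proof of the minimax rate for smooth optimal transport maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hütter and Rigollet determined, up to a factor $\log^2 n$, the minimax rate for estimating an $\alpha$-smooth optimal transport map between two unknown distributions whose densities need not be smooth. We give a short, self-contained proof. The upper bound follows from one deterministic inequality and the formula for the variance of a sample mean. The proof also closes the logarithmic gap: no logarithm is needed when $d\ne2$, and exactly one is needed when $d=2$.

## 1. Introduction

### Setting

Fix $d\ge1$, $\alpha\ge1$, $M\ge2$ and $R>1$. Let $\Omega=[0,1]^d$ and $\tilde\Omega=[-1,2]^d$. Let $\mathcal M$ be the set of probability measures on $\Omega$ with density between $1/M$ and $M$. Let $\mathcal T_\alpha$ be the set of gradient maps $T=\nabla f_0:\tilde\Omega\to\mathbb R^d$ such that
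$$
|T|\le M,\qquad M^{-1}I\preceq DT\preceq MI,\qquad T(\Omega)=\Omega,\qquad \|T\|_{C^\alpha(\tilde\Omega)}\le R .
$$
These are the classes of [HR]. There the third condition is written equivalently as $\operatorname{supp}T_\#P=\Omega$.

For unknown $P\in\mathcal M$ and $T\in\mathcal T_\alpha$, we observe independent variables $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q=T_\#P$. The minimax risk is
$$
\mathfrak R_n=\inf_{\hat T}\ \sup_{P\in\mathcal M,\;T\in\mathcal T_\alpha}\ \mathbb E\int|\hat T-T|^2\,dP .
$$
Unless stated otherwise, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,\alpha,M,R$.

### Previous results

The main theorem of Hütter and Rigollet [HR, Theorem 2] states that, for large $n$,
$$
n^{-\frac{2\alpha}{2\alpha-2+d}}\vee\frac1n\ \lesssim\ \mathfrak R_n\ \lesssim\ n^{-\frac{2\alpha}{2\alpha-2+d}}(\log n)^2\vee\frac1n. \tag{1}
$$
Their estimator minimizes the empirical semi-dual functional over a class of wavelet expansions. The hard part of their proof is to control an empirical process indexed by the convex conjugates of the candidates. This takes localization, extension operators on Besov spaces, a frequency decomposition of the conjugates, chaining with bracketing, and Bousquet's concentration inequality.

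Divol, Niles-Weed and Pooladian [DNP] recover the upper bound, up to logarithms, from a general theory based on metric entropy. See [CNR] for a textbook account of the empirical-process approach.

Plug-in estimators [DGS, MBNW, BM] have a shorter analysis, which reduces the problem to estimating $P$ and $Q$ in Wasserstein distance. For $\alpha>1$, however, this requires smooth densities. Over $\mathcal M$, the squared Wasserstein error cannot be of smaller order than $n^{-2/d}$ when $d\ge3$, so this reduction does not prove (1). To my knowledge, all previous proofs of the upper bound in (1) use chaining.

Park, Moon and Kim [PMK] recently proved, by a multiscale construction, that a logarithm is necessary for Wasserstein estimation of smooth densities in dimension two.

### What is new

**Theorem.** *Let*
$$
r_n=\begin{cases}1/n,&d=1,\\ \log(en)/n,&d=2,\\ n^{-2\alpha/(2\alpha-2+d)},&d\ge3.\end{cases}
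$$

*(a) For all $n\ge1$, $\mathfrak R_n\lesssim r_n$. This bound is attained by a semi-dual estimator over trigonometric polynomials.*

*(b) If $\mathrm{id}\in\mathcal T_\alpha$ and $\|\mathrm{id}\|_{C^\alpha(\tilde\Omega)}<R$, then $\mathfrak R_n\gtrsim r_n$ for all $n\ge1$.*

The hypothesis in (b) only asks that $M$ and $R$ be large enough. Some such condition is necessary, since $\mathcal T_\alpha$ is empty when $R<2$. The same hypothesis is implicit in [HR], whose lower bound also perturbs the identity.

The theorem implies (1). It also shows that the conjecture of [HR] that the logarithms are superfluous is true for $d\neq2$ and false for $d=2$. Section 4 covers the more general upper bound of [HR], for Lipschitz domains and Sobolev maps.

The main contribution is the proof of (a), which rests on two observations.

1. Write $Y_i=T(X_i')$. The conjugate then enters the empirical objective only through a nonnegative gap, which dominates the squared error at each point $X_i'$. No uniform control of conjugates is needed.
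2. The passage from the error at the points $X_i'$ to the error in $L^2(P)$ is controlled by the same dual norm that controls the noise. This is a Euclidean norm on a finite-dimensional space, so its second moment is a sum of variances.

The proof uses no entropy, localization, concentration inequality, wavelet, or theorem of optimal transport.

**Notation.** We write $\mu f=\int f\,d\mu$. The symbol $\|\cdot\|$ is the norm of $L^2(P)$, while $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure on $\Omega$. For matrices, $|\cdot|$ is the operator norm. We may assume that $Y_i=T(X_i')$, where the $X_i'$ are i.i.d. with law $P$. The empirical measures of $(X_i)$, $(X_i')$ and $(Y_i)$ are $P_n$, $P_n'$ and $Q_n$. Finally, put
$$
\sigma(D)=\sum_{1\le j\le D}j^{-2/d},\qquad N=\big\lceil n^{1/(2\alpha-2+d)}\big\rceil .
$$

## 2. The upper bound

### 2.1 A variance computation

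**Lemma 1.** *Let $P\in\mathcal M$, let $W\subset C^1(\Omega)$ be a linear space of dimension at most $D$, and let*
$$
Z=\sup\{|(P_n-P)w| : w\in W,\ \|\nabla w\|\le1\}.
$$
*Then $\mathbb EZ^2\le M^2\sigma(D)/n$.*

*Proof.* Choose $e_1,\dots,e_r\in W$, with $r\le D$, whose gradients form an orthonormal basis of $\nabla W$ for $\langle\cdot,\cdot\rangle$. Every $w\in W$ equals a constant plus $\sum_i b_ie_i$, where $\sum_i b_i^2=\|\nabla w\|_2^2\le M\|\nabla w\|^2$. By Cauchy–Schwarz, $Z^2\le M\sum_i((P_n-P)e_i)^2$. Writing $\bar e_i$ for the Lebesgue mean of $e_i$, we obtain
$$
\mathbb EZ^2\le\frac Mn\sum_i\operatorname{Var}_P(e_i)\le\frac{M^2}n\sum_i\|e_i-\bar e_i\|_2^2 .
$$

List the functions $\prod_l\cos(\pi k_lx_l)$, $k\in\mathbb N_0^d\setminus\{0\}$, normalized in $L^2(\Omega)$, as $c_1,c_2,\dots$ in order of increasing $\lambda_j=\pi^2|k|^2$. They form an orthonormal basis of the mean-zero functions. If $c_j$ has frequency $k$, then $j\le(1+|k|)^d\le(\pi|k|)^d$, so $\lambda_j\ge j^{2/d}$.

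Each $c_j$ has zero normal derivative on $\partial\Omega$. Integration by parts therefore gives $\langle\nabla w,\nabla c_j\rangle=\lambda_j\langle w,c_j\rangle$ for all $w\in C^1(\Omega)$. Thus the fields $u_j=\nabla c_j/\sqrt{\lambda_j}$ are orthonormal, and Parseval's identity gives
$$
\sum_i\|e_i-\bar e_i\|_2^2=\sum_{j\ge1}\frac{a_j}{\lambda_j}\le\sum_{j\ge1}a_j\,j^{-2/d},
\qquad a_j=\sum_i\langle\nabla e_i,u_j\rangle^2 .
$$
Bessel's inequality for $(\nabla e_i)$ gives $a_j\le1$. Bessel's inequality for $(u_j)$ gives $\sum_ja_j\le D$. Since $j^{-2/d}$ decreases, the last sum is at most $\sigma(D)$. ∎

Fourier computations of this kind are familiar from optimal matching [AST, BL]. The last step is the usual proof of Ky Fan's maximum principle.

### 2.2 An oracle inequality

Let $K\subset\tilde\Omega$ be a compact set containing the $\rho$-neighbourhood of $\Omega$, where $0<\rho\le1$. For a continuous function $f$ on $K$, define its conjugate and the empirical semi-dual by
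$$
f^*(y)=\max_{z\in K}\{z\cdot y-f(z)\},\qquad S_n(f)=P_nf+Q_nf^* .
$$
For $x\in\Omega$, define the Fenchel–Young gap
$$
G_f(x)=f(x)+f^*(T(x))-x\cdot T(x)=\max_{z\in K}\{(z-x)\cdot T(x)-f(z)+f(x)\}. \tag{2}
$$

**Proposition 2.** *Let $L\ge M$, and let $\mathcal F$ be a set of $C^2$ functions with $|\nabla f|\le L$ and $|D^2f|\le L$ on $K$. Suppose that a linear space $W\subset C^1(\Omega)$ of dimension at most $D$ contains $f-g$ and $|\nabla f-\nabla g|^2$ for all $f,g\in\mathcal F$. Let $\hat f$ be a measurable minimizer of $S_n$ over $\mathcal F$. Then*
$$
\mathbb E\|\nabla\hat f-T\|^2\le C\Big(\inf_{f\in\mathcal F}PG_f+\frac{\sigma(D)}n\Big),\qquad C=C(L,M,\rho).
$$

*Proof.* Let $Z$ and $Z'$ be the variables of Lemma 1 for $P_n$ and $P_n'$. Put $A=4L/\rho$.

*Step 1: the gap dominates the error.* Let $f\in\mathcal F$, $x\in\Omega$, $\xi=T(x)-\nabla f(x)$ and $t=\rho/(2L)$. Since $|t\xi|\le\rho$, we may take $z=x+t\xi$ in (2). Taylor's formula gives $G_f(x)\ge t|\xi|^2-Lt^2|\xi|^2/2\ge t|\xi|^2/2$. Hence
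$$
|\nabla f-T|^2\le A\,G_f\quad\text{on }\Omega,\quad\text{for every }f\in\mathcal F. \tag{3}
$$

*Step 2: the error at the points $X_i'$.* By the definition of $G_f$,
$$
S_n(f)=(P_n-P_n')f+P_n'G_f+\frac1n\sum_iX_i'\cdot Y_i ,
$$
and the last term does not depend on $f$. Fix $f\in\mathcal F$ and let $v=\hat f-f\in W$. The inequality $S_n(\hat f)\le S_n(f)$ gives
$$
P_n'G_{\hat f}\le P_n'G_f+(P_n'-P_n)v\le P_n'G_f+(Z+Z')\|\nabla v\| .
$$
By (3), $|\nabla v|^2\le2A(G_{\hat f}+G_f)$. Therefore
$$
P_n'|\nabla v|^2\le4A\,P_n'G_f+2A(Z+Z')\|\nabla v\| . \tag{4}
$$

*Step 3: from $P_n'$ to $P$.* The function $w=|\nabla v|^2$ belongs to $W$, and $|\nabla w|=2|D^2v\,\nabla v|\le4L|\nabla v|\le A|\nabla v|$. Hence
$$
(P-P_n')|\nabla v|^2\le AZ'\|\nabla v\| . \tag{5}
$$
Adding (4) and (5) gives $\|\nabla v\|^2\le4A\,P_n'G_f+3A(Z+Z')\|\nabla v\|$. Since $s^2\le a+bs$ implies $s^2\le2a+b^2$, every realization of the data satisfies
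$$
\|\nabla v\|^2\le8A\,P_n'G_f+9A^2(Z+Z')^2 .
$$
By (3) again, $\|\nabla\hat f-T\|^2\le2\|\nabla v\|^2+2A\,PG_f$. Now take expectations. As $f$ is fixed, $\mathbb EP_n'G_f=PG_f$, and Lemma 1 bounds $\mathbb EZ^2$ and $\mathbb EZ'^2$. ∎

Inequality (3) is the pointwise form of the stability estimate in [HR, Proposition 10]. There it is integrated against $P$, and here against $P_n'$.

### 2.3 Proof of Theorem (a)

Take $K=[-\frac12,\frac32]^d$ and $\rho=\frac12$. Let $V_N$ be the space of real $2\pi$-periodic trigonometric polynomials with frequencies in $\{-N,\dots,N\}^d$. For a constant $L\ge M$ fixed below, set
$$
\mathcal F=\{f\in V_N:\ f(0)=0,\ |\nabla f|\le L,\ |D^2f|\le L\text{ on }\mathbb R^d\}.
$$
As in [DNP], the candidates need not be convex functions. The set $\mathcal F$ is compact and convex, and $S_n$ is continuous and convex on it. Let $\hat f$ be the minimizer whose coefficient vector has least Euclidean norm, which is a measurable choice. Our estimator is $\hat T=\nabla\hat f$.

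Proposition 2 applies with $W=V_{2N}$ and $D=(4N+1)^d$. It remains to find one candidate with a small gap.

Write $T=\nabla f_0$ with $f_0(0)=0$. Fix a smooth cutoff $\chi$ that equals $1$ near $K$ and is supported in the interior of $\tilde\Omega\subset(-\pi,\pi)^d$. Let $g$ be the periodic extension of $\chi f_0$. Then $g=f_0$ on $K$ and $\|\nabla g\|_{C^\alpha(\mathbb R^d)}\lesssim1$.

Fix a real Schwartz function $\kappa$ whose Fourier transform $\hat\kappa$ equals $1$ near $0$ and vanishes outside $[-1,1]^d$. Define
$$
g_N(x)=\int g(x-z/N)\,\kappa(z)\,dz .
$$
This operation multiplies the $k$th Fourier coefficient of $g$ by $\hat\kappa(k/N)$, so $g_N\in V_N$. Because $\alpha\ge1$, the first and second derivatives of $g$ are $O(1)$, and hence so are those of $g_N$. Thus $f=g_N-g_N(0)$ belongs to $\mathcal F$ for a suitable $L=L(d,\alpha,M,R)$.

The kernel $\kappa$ has integral $1$, and all its higher moments vanish. Taylor expansion of $\nabla g$ therefore gives
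$$
\delta:=\sup_K|\nabla f-T|\lesssim\int|z/N|^\alpha|\kappa(z)|\,dz\lesssim N^{-\alpha}.
$$
On the convex set $K$, the function $f-f_0$ is $\delta$-Lipschitz and $D^2f_0\succeq I/M$. So (2) gives
$$
G_f(x)\le\max_{z}\Big\{-\frac{|z-x|^2}{2M}+\delta|z-x|\Big\}=\frac{M\delta^2}2 .
$$
Proposition 2 now yields
$$
\mathbb E\|\hat T-T\|^2\lesssim N^{-2\alpha}+\frac{\sigma((4N+1)^d)}n .
$$
The last numerator is $O(1)$ for $d=1$, $O(\log(eN))$ for $d=2$, and $O(N^{d-2})$ for $d\ge3$. By the choice of $N$, the right side is $O(r_n)$ in each case. ∎

## 3. The lower bound

We use Assouad's method [T, Chapter 2] and, as in [HR], perturb the identity. We keep $Q$ uniform and vary $P$, which makes the densities explicit. Parametrizing by the map *to* the uniform law is also the idea behind the inverse potentials of [PMK].

**Lemma 3.** *Assume the hypothesis of Theorem (b). Let $\varphi_1,\dots,\varphi_m\in C^\infty(\mathbb R^d)$ have gradients that are nonzero and pairwise orthogonal in $L^2(\Omega)$. Suppose that $\partial_i\varphi_j(x)=0$ whenever $x_i\in\mathbb Z$, and that for all $\theta\in\{\pm1\}^m$ and all $j$,*
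$$
\Big\|\sum_l\theta_l\nabla\varphi_l\Big\|_{C^\alpha(\tilde\Omega)}\le B,\qquad\int_\Omega|D^2\varphi_j|^2\,dx\le\frac Bn .
$$
*Then $\mathfrak R_n\ge c\sum_j\|\nabla\varphi_j\|_2^2$, where $c=c(B,d,\alpha,M,R)>0$.*

*Proof.* Put
$$
f_\theta=\tfrac12|x|^2+\varepsilon\sum_j\theta_j\varphi_j,\qquad T_\theta=\nabla f_\theta,\qquad p_\theta=\det DT_\theta .
$$
For a small $\varepsilon>0$ depending only on $B,d,\alpha,R$, we have on $\tilde\Omega$
$$
\tfrac12I\preceq DT_\theta\preceq2I,\qquad\tfrac12\le p_\theta\le2,\qquad\|T_\theta\|_{C^\alpha}\le R .
$$

*The hypotheses belong to the model.* The $i$th coordinate of $T_\theta$ increases with $x_i$ and equals $x_i$ when $x_i$ is an integer. Hence $T_\theta$ maps each of $\Omega$ and $\tilde\Omega$ into itself. In particular $|T_\theta|\le M$, because $\mathrm{id}\in\mathcal T_\alpha$.

To see that $T_\theta$ maps $\Omega$ onto $\Omega$, take $y\in\Omega$ and let $x$ minimize $f_\theta(x)-x\cdot y$ over $\Omega$. If $0<x_i<1$, then $T_\theta(x)_i=y_i$. If $x_i=0$, optimality gives $0\le T_\theta(x)_i-y_i=-y_i$, so again $T_\theta(x)_i=y_i$. The case $x_i=1$ is symmetric. Thus $T_\theta\in\mathcal T_\alpha$.

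By strong convexity, $T_\theta$ is injective. The change of variables formula then shows that $p_\theta$ is the density of a measure $P_\theta\in\mathcal M$, and that $(T_\theta)_\#P_\theta$ is uniform on $\Omega$. In particular, the law of the $Y_i$ does not depend on $\theta$.

*Neighbouring hypotheses are close.* Suppose $\theta$ and $\theta'$ differ only in coordinate $j$. The determinant is Lipschitz on bounded sets, so $|p_\theta-p_{\theta'}|\lesssim\varepsilon|D^2\varphi_j|$. The Kullback–Leibler divergence between the two laws of the data is therefore at most
$$
n\int_\Omega\frac{(p_\theta-p_{\theta'})^2}{p_{\theta'}}\,dx\lesssim\varepsilon^2B .
$$
After decreasing $\varepsilon$, Pinsker's inequality shows that their total variation distance is at most $1/2$.

*Assouad's argument.* Given an estimator $\hat T$ with finite risk, let $t_j=\langle\hat T-\mathrm{id},\nabla\varphi_j\rangle/(\varepsilon\|\nabla\varphi_j\|_2^2)$. By $p_\theta\ge1/2$ and Bessel's inequality,
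$$
\int|\hat T-T_\theta|^2\,dP_\theta\ge\frac{\varepsilon^2}2\sum_j\|\nabla\varphi_j\|_2^2\,(t_j-\theta_j)^2 .
$$
For $\theta,\theta'$ as above, the minimum of the two data densities has mass at least $1/2$. Integrating $(t_j-1)^2+(t_j+1)^2\ge2$ against it gives
$$
\mathbb E_\theta(t_j-\theta_j)^2+\mathbb E_{\theta'}(t_j-\theta_j')^2\ge1 .
$$
Averaging over $\theta$ proves the lemma with $c=\varepsilon^2/4$. ∎

**Proof of Theorem (b).** We apply Lemma 3 to two families, each with $B=O(1)$.

*Case $d\ge3$.* We use the bumps of [HR]. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ and set
$$
\varphi_k(x)=N^{-\alpha-1}\psi(Nx-k),\qquad k\in\{0,\dots,N-1\}^d .
$$
Their supports are disjoint and lie in $(0,1)^d$. So for each $s$, the derivatives of order $s$ of $\sum_k\theta_k\nabla\varphi_k$ are $O(N^{s-\alpha})$. With $\ell=\lfloor\alpha\rfloor$, those of order $\ell$ have increments
$$
O\big(N^{\ell-\alpha}\min\{1,N|x-y|\}\big)=O(|x-y|^{\alpha-\ell}).
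$$
This proves the required Hölder bound. Also $\int|D^2\varphi_k|^2\lesssim N^{2-2\alpha-d}\le1/n$. Lemma 3 gives
$$
\mathfrak R_n\gtrsim\sum_k\|\nabla\varphi_k\|_2^2\asymp N^{-2\alpha}\asymp r_n .
$$

*Case $d\le2$.* Let $J=\lceil n^{1/(2\alpha+4)}\rceil$ and set
$$
\varphi_k(x)=\frac1{\sqrt n\,|k|^2}\prod_{l=1}^d\cos(\pi k_lx_l),\qquad k\in\{1,\dots,J\}^d .
$$
The gradients are orthogonal, $\partial_i\varphi_k$ vanishes when $x_i\in\mathbb Z$, and $|D^2\varphi_k|\lesssim n^{-1/2}$. The derivatives of $\nabla\varphi_k$ up to order $\lfloor\alpha\rfloor+1$ are $O(n^{-1/2}J^\alpha)$. Hence $\sum_k\|\nabla\varphi_k\|_{C^\alpha}\lesssim n^{-1/2}J^{\alpha+2}\lesssim1$. Lemma 3 gives
$$
\mathfrak R_n\gtrsim\frac1n\sum_{k\in\{1,\dots,J\}^d}|k|^{-2}.
$$
The sum is at least $1$ for $d=1$. For $d=2$ it is of order $\log(eJ)\asymp\log(en)$. ∎

## 4. General domains and Sobolev maps

The proof of the main theorem is complete. The same argument also gives the upper bound under the weaker assumptions of [HR, Theorem 8].

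**Corollary 4.** *Let $\Omega$ be the closure of a bounded connected Lipschitz domain, and let $\tilde\Omega$ be a bounded convex set containing its $1/M$-neighbourhood. Let $P$ be a probability measure on $\Omega$ with density between $1/M$ and $M$. Suppose that $T=\nabla f_0$ satisfies, on $\tilde\Omega$ and for some $\beta>1$,*
$$
|T|\le M,\qquad M^{-1}I\preceq DT\preceq MI,\qquad\|T\|_{C^\beta}\vee\|T\|_{W^{\alpha,2}}\le R .
$$
*Then there is an estimator with $\mathbb E\|\hat T-T\|^2\le Cr_n$ for $n\ge n_0$. Here $C$ depends only on $d,\alpha,M,R,\Omega,\tilde\Omega$, and $n_0$ may also depend on $\beta$.*

*Proof.* We use one classical fact. The mean-zero functions in $L^2(\Omega)$ have an orthonormal basis of Neumann eigenfunctions $c_j\in H^1(\Omega)$, with $\langle\nabla w,\nabla c_j\rangle=\lambda_j\langle w,c_j\rangle$ for all $w\in H^1(\Omega)$, and $\lambda_j\ge c(\Omega)j^{2/d}$. The last bound follows from Weyl's law (see [NS]) and connectedness. With this basis, Lemma 1 and Proposition 2 hold with constants that also depend on $\Omega$.

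Take $\rho=1/(2M)$ and the compact convex set $K=\{x:\operatorname{dist}(x,\mathbb R^d\setminus\tilde\Omega)\ge\rho\}$. Normalize $f_0$ to vanish at a point of $K$. Construct $\mathcal F$, $g$, $g_N$ and $f$ as in Section 2.3, with a period cell large enough to contain $\tilde\Omega$ and with $\kappa$ rescaled accordingly. Then $\nabla g$ is bounded in both $C^\beta$ and the periodic space $W^{\alpha,2}$.

The $C^\beta$ bound gives $\sup|D^2g_N-D^2g|=O(N^{1-\beta})$, with a constant depending also on $\beta$. So $D^2f\succeq I/(2M)$ on $K$ once $n\ge n_0$. By (2),
$$
G_f(x)\le\max_z\Big\{(z-x)\cdot(T(x)-\nabla f(x))-\frac{|z-x|^2}{4M}\Big\}=M|T(x)-\nabla f(x)|^2 .
$$
The Fourier multiplier of $g\mapsto g-g_N$ is bounded and vanishes at frequencies below a constant times $N$. Parseval's identity and the $W^{\alpha,2}$ bound therefore give $PG_f\le CN^{-2\alpha}$. We conclude as in Section 2.3. ∎

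**Remark.** Proposition 2 also applies to the original estimator of [HR], built from compactly supported $C^2$ wavelets at resolution $2^{-J}$. On $\Omega$, its candidates are combinations of $O(2^{Jd})$ scaling functions $\Phi_k$, each of which overlaps $O(1)$ others. So $W=\operatorname{span}\{\Phi_k,\ \nabla\Phi_k\cdot\nabla\Phi_l\}$ has dimension $O(2^{Jd})$. These candidates satisfy $D^2f\succeq I/(2M)$, so $G_f\le M|\nabla f-T|^2$ as above. The risk of that estimator is thus at most a constant times
$$
\inf_{f\in\mathcal F}\|\nabla f-T\|^2+\frac{\sigma(2^{Jd})}{n}.
$$
This is the bias–variance bound in expectation of [HR, Proposition 12], without its extra logarithms.
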